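# Scattering below the energy space for intercritical NLS with a dimension-free regularity threshold

Claude

*Autonomous unpublished manuscript*

## 1. Results

Consider
$$iu_t+\Delta u=\pm F(u),\qquad F(z)=|z|^{p-1}z,\qquad u(0)=u_0\in H^s(\mathbb R^n),\qquad s_c=\frac n2-\frac2{p-1}.$$

Colliander, Keel, Staffilani, Takaoka and Tao [1] proved two theorems for $s$ sufficiently close to $1$. The defocusing equation (sign $+$) with $s_c<1$ is globally well-posed, with polynomial growth of the $H^s$ norm. For the focusing equation with $s_c<0$, data close to a ground state stay bounded in $H^s$ for a polynomially long time. We improve both theorems.

### The defocusing equation

For $n\ge3$ and $0<s_c<1$, Vişan and Zhang [4] proved scattering above an explicit threshold. The best threshold known for general $p$ is due to Ma, Miao, Song and Zheng [5]. With $\vartheta=\min(1,p-1)$, it is $s_M=\max(\rho_1,\rho_2)$, where $\rho_1\in(s_c,1)$ and
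$$\vartheta(1-s_c)\rho_1(\rho_1-s_c)=s_c(1-\rho_1)\big(n-3-\rho_1(n-6)\big),\qquad \rho_2=\frac{n-2+\vartheta s_c}{n-2+\vartheta}.$$
In particular $s_M=1-O(n^{-2})$.

More is known for polynomial nonlinearities. Su and Zhao [6] reached all $s>1/2$ for $(n,p)=(3,3)$, after Dodson's radial result [8]. Wang [7] reached all $s>s_c$ for $n=2$ and odd $p\ge5$.

Put
$$\alpha=\max\Big(2,\frac1{1-s_c}\Big),\qquad \beta=\max\Big(\beta_n,\frac{3s_c}{1-s_c}\Big),\qquad \beta_3=1,\quad \beta_n=3\ \ (n\ge4).$$
Set $s_*=1/2$ if $(n,p)=(3,3)$. Otherwise define $s_*$ by
$$\frac1{1-s_*}=\alpha+\frac{\big[\beta-2(p-1)(1-2s_c)_+\big]_+}{4p-2}.\tag{1}$$

**Theorem 1.** *Let $n\ge3$, $0<s_c<1$ and $s_*<s<1$. For every $u_0\in H^s$, the defocusing equation has a unique global solution in $C_tH^s\cap L^2_{t,\rm loc}L^{2n/(n-2)}_x$. It satisfies*
$$\|u\|_{L^\infty_tH^s}+\|u\|_{L^2_tL^{2n/(n-2)}_x}\le C(\|u_0\|_{H^s}).$$
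*The map $u_0\mapsto u$ is continuous from $H^s$ to $L^\infty_tH^s$, and $e^{-it\Delta}u(t)$ converges in $H^s$ as $t\to\pm\infty$.*

Formula (1) has the following consequences.

- If $s_c\ge1/2$, it gives $s_*=s_c+\dfrac{3s_c(1-s_c)}{4p-2+3s_c}<\dfrac{5s_c}{2+3s_c}$.
- If $s_c\le1/2$, then $s_*<5/7$ in every dimension.
- If $n=3$ and $s_c\le1/4$, then $s_*=1/2$.

| $(n,p)$ | $s_c$ | $s_M$ from [5] | $s_*$ |
|---|---|---|---|
| $(3,5/2)$ | $0.167$ | $0.583$ | $0.5$ |
| $(3,4)$ | $0.833$ | $0.990$ | $0.859$ |
| $(4,7/3)$ | $0.5$ | $0.879$ | $0.585$ |
| $(5,2)$ | $0.5$ | $0.883$ | $0.6$ |
| $n\to\infty$ | $0.5$ | $\to1$ | $\to5/7$ |

**We have $s_*<s_M$ for every $n\ge3$ and every intercritical $p$.** Indeed, the definition of $s_M$ gives
$$\frac{1-s_c}{1-s_M}\ge1+\max\Big(n-2,\frac{3s_c}{1-s_c}\Big).$$
This settles the case $s_c\ge1/2$ and the case $n=3$, $s_c\le1/4$. In the remaining cases, $1/(1-s_*)$ is less than $5/2$ for $n\le4$ and less than $7/2$ for $n\ge5$, while $1/(1-s_M)$ exceeds $8/3$ and $4$ respectively.

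Thus Theorem 1 is new for every $(n,p)\ne(3,3)$. For $(3,3)$ it gives a different, shorter proof of the theorem of [6]. We do not reach the full range $s>s_c$ in the other cases.

### The focusing equation

Let $n\ge1$ and $1<p<1+4/n$. Let $Q\in H^1$ be the positive radial solution of $-\Delta Q+Q=Q^p$, and let $\Sigma=\{e^{i\theta}Q(\cdot-x_0)\}$.

The authors of [1] suggest two extensions of their result: a bound on the distance to $\Sigma$, and the removal of the restriction that $s$ be near $1$. To our knowledge these were available only in the integrable case $(n,p)=(1,3)$; see [2], and [14] for $L^2$ stability at all times in that case. We obtain both extensions on an explicit polynomial time scale, and include $s=0$.

**Theorem 2.** *Let $0\le s<1$ and $\sigma=\operatorname{dist}_{H^s}(u_0,\Sigma)$. There are $c,C>0$, depending only on $n,p,s$, such that the focusing solution obeys*
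$$\operatorname{dist}_{H^s}(u(t),\Sigma)\le C(1+|t|)^{1-s}\sigma\qquad\text{whenever}\quad (1+|t|)^{1+(p-1)(1-s)}\sigma^{p-1}\le c.$$

### Method

As in the $I$-method [1, 3], we prove that a regularized energy is almost conserved. Ours is the Moreau envelope, or $K$-functional, of the energy. In Theorem 1 we bound it by smoothing $u$ in time.

The main new estimate is Proposition 6: the potential $|u|^{p-1}$ acts weakly on fast waves, globally in time. The reason is that its level sets sweep out little volume. The proof uses Plancherel's theorem in time, as in Kato smoothing and the treatment of time-dependent potentials in [15]. It then feeds a frequency recursion modelled on Dodson's long-time Strichartz estimates [8].

## 2. Preliminaries and the induction

Sections 2–6 concern Theorem 1, so $s>\max(s_c,1/2)$. Write
$$E(v)=\int\frac{|\nabla v|^2}2+\frac{|v|^{p+1}}{p+1},\qquad \langle f,g\rangle=\operatorname{Re}\int f\bar g,\qquad q=\frac{n(p-1)}2>2,$$
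$$S=L^2_tL^{2n/(n-2)}_x,\qquad S'=L^2_tL^{2n/(n+2)}_x,\qquad \delta_hu(t)=u(t+h)-u(t),\qquad u^y(x)=u(x+y).$$
Note that $\dot H^{s_c}\subset L^q$. The smooth spatial projection $P_{\le\mu}$ has symbol equal to $1$ on $|\xi|\le\mu$ and supported in $|\xi|\le2\mu$. Hölder's and Sobolev's inequalities give
$$E(v)\lesssim\|\nabla v\|_2^2\,(1+\|v\|_q^{p-1}).\tag2$$

We use three known results.

**Energy solutions** [11]. Data in $H^1$ give global solutions in $C_tH^1$ with conserved mass and energy.

**Strichartz estimates** [9]. We have
$$\|z\|_{L^\infty L^2\cap S}\lesssim\|z(t_0)\|_2+\|(i\partial_t+\Delta)z\|_{L^1L^2+S'}.$$
Suppose $z\in C_tL^2\cap S_{\rm loc}$ and $|(i\partial_t+\Delta)z|\le(V_0+V_1)|z|$, where $\|V_0\|_{L^1L^\infty}\le A$ and $\|V_1\|_{L^\infty L^{n/2}}$ is sufficiently small. Subdividing time gives
$$\|z\|_{L^\infty L^2\cap S}\le C(A)\|z(t_0)\|_2.\tag3$$
We apply this to differences of solutions, using $|F(a)-F(b)|\lesssim(|a|^{p-1}+|b|^{p-1})|a-b|$.

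**Interaction Morawetz estimate** [3, 10]; see also [4, §1]. Energy solutions obey
$$\iiint\frac{|u(t,x)|^2|u(t,y)|^{p+1}}{|x-y|}\,dx\,dy\,dt\lesssim\|u_0\|_2^2\,\|u\|^2_{L^\infty\dot H^{1/2}}.\tag4$$
When $n=3$, the right side also bounds $\iint|u|^4$.

Until the end of Section 6, $u$ is an energy solution with $\|u_0\|_{H^s}\le R$. No constant depends on its $H^1$ norm. Define
$$\mathcal K_\nu(f)=\inf_{v\in H^1}\big\{E(v)+\nu^2\|f-v\|_2^2\big\}.$$
This is nondecreasing in $\nu$.

**Proposition 3.** *There are $K=K(R)$ and $N_*=N_*(R)$ with the following property. If $N\ge N_*$ is dyadic and*
$$\sup_{t\in\mathbb R}\mathcal K_\nu(u(t))\le K\nu^{2-2s}\tag5$$
*for all dyadic $\nu\ge2N$, then (5) also holds for $\nu=N$.*

Since $\mathcal K_\nu(u(t))\le E(u_0)$, (5) holds for all large $\nu$. Downward induction then gives (5) for all dyadic $\nu\ge N_*$.

**Lemma 4.** *Let $\Lambda\ge1$ and $e_\nu=\Lambda/\nu+\nu^{-s}$. Suppose that $\mathcal K_\nu(u(t))\lesssim\nu^2e_\nu^2$ for all $\nu>0$ on a time interval. On that interval, for $|h|\le\nu^{-2}$,*
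$$\|P_{>\nu}u\|_2+\|\delta_hu\|_2\lesssim e_\nu,\qquad \|P_{>\nu}u\|_q+\|\delta_hu\|_q\lesssim\nu^{s_c}e_\nu,\tag6$$
$$\|\nabla P_{\le\nu}u\|_2^2+\|P_{\le\nu}u\|_{p+1}^{p+1}+\|P_{\le\nu}F(u)\|_{(p+1)/p}^{(p+1)/p}\lesssim\nu^2e_\nu^2.\tag7$$

*Proof.* Write $u=v+w$, with $v$ a near-minimizer for $\mathcal K_\nu$. This bounds $P_{>\nu}u$ and $\nabla P_{\le\nu}u$ in $L^2$. Bernstein's inequality and dyadic summation bound $P_{>\nu}u$ in $L^q$.

It suffices to prove the rest of (7) for $\nu^{1-s}\ge\Lambda$, since smaller $\nu$ follow by applying $P_{\le\nu}$. In this range $e_\nu\approx\nu^{-s}$. Put $s'=\frac n2-\frac n{p+1}$. Then
$$(s'-s)(p+1)=2-2s-(p-1)(s-s_c)<2-2s.$$
Bernstein's inequality gives $\|P_{\le\nu}w\|_{p+1}\lesssim\nu^{s'-s}$, which handles the second term.

For the third term, write $F(u)=O(|P_{\le\nu}u|^p)+O(|P_{>\nu}u|^p)$ and let $r=\max(2,p)$. We have $\frac n2-\frac nr\le\max(s_c,\frac12)<s$, so $\|P_{>\nu}u\|_r\lesssim\nu^{n/2-n/r-s}$. By Bernstein's inequality from $L^{r/p}$, the second piece contributes $O(\nu^{p(s'-s)})$ in $L^{(p+1)/p}$. This proves (7).

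Finally, the equation and (7) give
$$\|P_{\le\nu}\delta_hu(t)\|_2^2=\int_t^{t+h}\big\langle P_{\le\nu}\delta_hu(t),\,iP_{\le\nu}(\Delta u-F(u))(t')\big\rangle\,dt'\lesssim|h|\nu^2e_\nu^2.$$
With Bernstein's inequality, this completes (6). ∎

**Lemma 5.** *There is $t_0(R)>0$ such that, with $I_0=[-t_0,t_0]$, for $\nu\ge1$ and all $h\in\mathbb R$,*
$$\|u\|_{L^\infty(I_0;H^s)}\lesssim_R1,\qquad \|P_{>\nu}F(u)\|_{S'(I_0)}\lesssim_R\nu^{-s},\qquad \|u(h)-u_0\|_2\lesssim_R|h|^{s/2}.$$

*Proof.* While $\|u\|_{H^s}\le CR$, the function $|u|^{p-1}$ is bounded by a constant plus a function small in $L^{n/2}$, because $s>s_c$. On a short interval, (3) therefore gives
$$\|u^y-u\|_{L^\infty L^2\cap S}\lesssim\|u_0^y-u_0\|_2.$$
The identity
$$\|f\|^2_{\dot H^s}=c_{n,s}\int\|f^y-f\|_2^2\,|y|^{-n-2s}\,dy\tag8$$
and a continuity argument give the first bound. Next, $\|F(u)^y-F(u)\|_{S'(I_0)}\lesssim_R|y|^s$, which gives the second.

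By (2), with $v=P_{\le\nu}u$, Lemma 4 applies on $I_0$ with $\Lambda=1$. This and mass conservation give the third bound. ∎

### Parameters

Assume the hypothesis of Proposition 3. Implicit constants may now depend on $R$ and $K$, but not on $N$. The notation $\lesssim_R$ indicates independence of $K$. We take $N$ large after fixing $K$. Constants $C$ in exponents depend only on $n,p,s$.

Let $\varepsilon>0$ be small depending on $n,p,s$. Choose dyadic $\lambda,L$ with
$$\Lambda=N^{1-s},\qquad \lambda\approx N^\varepsilon\Lambda^{1/(1-s_c)},\qquad L\approx N^{2\varepsilon}\Lambda^\alpha.$$
Since $1/(1-s)>\alpha$, the ratio $L/N$ is a negative power of $N$. Put
$$\eta=\Lambda L^{s_c-1}\approx N^{-2\varepsilon(1-s_c)}\Lambda^{-(1-2s_c)_+}.$$
Lemma 4 holds on $\mathbb R$, and $e_\nu\approx\Lambda/\nu$ for $\nu\le N$. Since $s>1/2$, the right side of (4) is
$$\lesssim1+\sum_{\mu\ge1\text{ dyadic}}\mu\min(1,e_\mu^2)\lesssim\Lambda.$$

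## 3. The potential $|u|^{p-1}$

**Proposition 6.** *There is $\delta\in(0,\varepsilon)$, independent of $N$, such that $\gamma=N^{-\delta}$ satisfies $\eta^{p-1}\le\gamma$ and*
$$|u|^{p-1}=\gamma(W+W'),\qquad W,W'\ge0,$$
*with the following properties.*

1. *$\|W'\|_{L^\infty L^{n/2}}\le1$, $\ W\le L^2$, and $\|W\|_{L^1L^\infty}\le N^C$.*
2. *$\iint W|e^{it\Delta}f|^2\lesssim\|f\|_2^2$ whenever $\hat f$ is supported in $|\xi|\ge L$.*
3. *$\mathbb R$ is a union of $J\le N^{7\varepsilon}\Lambda^\beta$ intervals $I$ such that $\int_I\int W|e^{it\Delta}f|^2\lesssim\|f\|_2^2$ for all $f\in L^2$.*

*Proof.* **Step 1: level sets.** By (6), $\|P_{>\lambda}u\|_q\lesssim N^{-\varepsilon(1-s_c)}$. Split $P_{\le\lambda}u$ into $O(\log N)$ pieces $g=Pu$, where $P=P_{\le1}$ or $P=P_{\le\mu}-P_{\le\mu/2}$. Bernstein's inequality gives
$$|g|\lesssim\Lambda\lambda^{n/2-1}\lesssim\lambda^{2/(p-1)}.$$

For dyadic $c$ with $N^{-\varepsilon}\le c\lesssim\lambda$, set
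$$G=\{(t,x):|g|>a\},\qquad a^{p-1}=c^2,\qquad\text{so that } a^2=c^{n-2s_c}.$$
Write $G_t$ for the time slices. Mass conservation gives $|G_t|\le N^C$. It also shows that the part of $|g|^{p-1}$ below $O(N^{-2\varepsilon})$ has $L^{n/2}$ norm $O(N^{-4\varepsilon s_c/n})$. Hence
$$|u|^{p-1}\le V_0+V_1,\qquad V_0=(\log N)^C\sum_{g,c}c^2\,1_G,\tag9$$
where the sum has $O(\log^2N)$ terms, and $\|V_1\|_{L^\infty L^{n/2}}$ is bounded by a negative power of $N$.

The Morawetz bounds hold for $g$ with right side $O(\Lambda)$. This follows from Jensen's inequality and the bound $|k|*|x|^{-1}\lesssim|x|^{-1}$, where $k$ is the kernel of $P$.

If $G_t\ne\emptyset$, then $|g(t)|>a/2$ on a ball of radius $N^{-C}$, because $|\nabla g|\le N^C$. By the Morawetz bound, such times have total measure at most $N^C$. Thus $\|V_0\|_{L^1L^\infty}\le N^C$.

**Step 2: the volume swept out.** The equation and (7) give
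$$\big\|\partial_t|g|^2\big\|_1\lesssim\|g\|_2\|\Delta g\|_2+\|g\|_{p+1}\|PF(u)\|_{(p+1)/p}\lesssim\Lambda^2.$$
Fix an interval $I$ and $t_1\in I$. If $x\in G_t$ for some $t\in I$, then either $|g(t_1,x)|^2>a^2/2$ or $\int_I|\partial_t|g|^2(t,x)|\,dt>a^2/2$. Use (7) in the first case and the last display in the second. Chebyshev's inequality yields
$$\Big|\bigcup_{t\in I}G_t\Big|\lesssim\Lambda^2a^{-2}\,(c^{-2}+|I|).\tag{10}$$

**Step 3: high frequencies.** For $0<h\le L^{-2}$, let $Af=1_Ge^{it\Delta}(1-e^{ih\Delta})f$. The kernel of $AA^*$ is $\mathsf K_h(t-t',x-x')$, restricted to $G\times G$, where
$$\mathsf K_h(t)=2\mathsf K(t)-\mathsf K(t+h)-\mathsf K(t-h),\qquad \mathsf K(t,x)=(4\pi it)^{-n/2}e^{i|x|^2/4t}.$$

Decompose smoothly in $t-t'$. The part with $|t-t'|\lesssim L^{-2}$ has norm $O(L^{-2})$. For dyadic $\tau\ge8L^{-2}$, let $T_\tau$ be the piece with cutoff $\chi((t-t')/\tau)$, where $\chi$ is supported in $1/2\le|\cdot|\le2$. Unitarity and the dispersive estimate give
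$$\|T_\tau\|\lesssim\min(\tau,\ N^C\tau^{1-n/2}).\tag{11}$$

For a third bound, we claim that
$$\Big|\int\chi(t/\tau)\mathsf K(t,x)e^{i\omega t}\,dt\Big|\lesssim\tau^{-(n-1)/2}|\omega|^{-1/2}.$$
If $|x|^2\ge|\omega|\tau^2/2$, the phase has second derivative of size $\gtrsim|\omega|/\tau$, and van der Corput's lemma applies. Otherwise its first derivative is monotone on each half-line and has size at least $|\omega|/2$. The integral is then $O(\tau^{-n/2}\min(\tau,|\omega|^{-1}))$, which also suffices.

Replacing $\mathsf K$ by $\mathsf K_h$ multiplies this integral by $2-2\cos\omega h=O(|\omega h|^{1/2})$, up to an error $O(h\tau^{-n/2})$ from shifting the cutoff. Therefore
$$\sup_{\omega,x}\Big|\int\chi(t/\tau)\mathsf K_h(t,x)e^{i\omega t}\,dt\Big|\lesssim\tau^{-(n-1)/2}L^{-1}.$$

Split time into intervals of length $\tau$. Each interacts under $T_\tau$ with $O(1)$ neighbours. On each block, enlarge $G$ to $\mathbb R\times\Omega$, where $\Omega$ is a set from (10) with $|I|\approx\tau$. Apply Plancherel's theorem in $t$ and the Hilbert–Schmidt bound in $x$. This gives
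$$\|T_\tau\|\lesssim\tau^{-(n-1)/2}L^{-1}\Lambda^2a^{-2}(c^{-2}+\tau).$$

Put $\zeta=c^2\tau$ and $\theta=\Lambda^2c^{2s_c-1}/L$. Our choice of $L$ gives $\theta\lesssim N^{-\varepsilon}$. Since $n\ge3$,
$$c^2\|T_\tau\|\lesssim\min\big(\zeta,\ \theta(1+\zeta)\zeta^{-(n-1)/2}\big)\lesssim N^{-2\varepsilon/(n+1)}.$$
Use this for $\tau$ up to a large power of $N$, and (11) beyond. We obtain
$$c^2\|A\|^2\lesssim N^{-2\varepsilon/(n+1)}\log N.$$

The average of $1-e^{-ih|\xi|^2}$ over $0<h<L^{-2}$ has real part at least $1-\sin1$ on $|\xi|\ge L$. Averaging and inverting this multiplier gives
$$c^2\iint_G|e^{it\Delta}f|^2\lesssim N^{-2\varepsilon/(n+1)}(\log N)\|f\|_2^2\qquad\text{if }\operatorname{supp}\hat f\subset\{|\xi|\ge L\}.\tag{12}$$

**Step 4: low frequencies.** We find a set of times $B$, depending on $G$, such that
$$c^2|B|\lesssim N^{5\varepsilon}\Lambda^\beta,\qquad c^2\int_{\mathbb R\setminus B}\int_{G_t}|e^{it\Delta}P_{\le L}f|^2\lesssim N^{-\varepsilon/(n-1)}\|f\|_2^2.\tag{13}$$

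For $n=3$, take $B=\{t:|G_t|>N^{-\varepsilon}c^{-3}\}$. The $L^4$ Morawetz bound gives
$$c^2|B|\lesssim N^\varepsilon\Lambda c^{4s_c-1}\lesssim N^{5\varepsilon}\Lambda^\beta.$$
Outside $B$, we have $\|c^21_{G_t}\|_{3/2}\le N^{-2\varepsilon/3}$, so the Strichartz estimate proves (13).

For $n\ge4$, put
$$\Gamma(t)=\iint_{G_t\times G_t}\frac{dx\,dy}{|x-y|},\qquad \Gamma_0=N^{-\varepsilon}L^{-1}c^{2-2n},\qquad B=\{\Gamma>\Gamma_0\}.$$
By (4), $\int\Gamma\,dt\lesssim\Lambda a^{-p-3}=\Lambda c^{4s_c-2n-2}$. Hence
$$c^2|B|\lesssim N^\varepsilon\Lambda Lc^{4s_c-2}\lesssim N^{5\varepsilon}\Lambda^\beta.$$

The kernel of $e^{it\Delta}P_{\le L}^2$ is $O(|t|^{-n/2})$. When $|x|\ge8L|t|$, nonstationary phase also bounds it by $O((L/|x|)^{n/2})$. Its squared modulus is therefore always $O(L|t|^{1-n}/|x|)$. Since $1/|x|$ is positive definite, unitarity and the Hilbert–Schmidt bound give
$$\big\|1_{G_t}e^{i(t-t')\Delta}P^2_{\le L}1_{G_{t'}}\big\|\lesssim\min\big(1,\ (L\Gamma_0)^{1/2}|t-t'|^{-(n-1)/2}\big)\qquad(t,t'\notin B).$$
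The integral of the right side in $t'$ is $\lesssim(L\Gamma_0)^{1/(n-1)}=N^{-\varepsilon/(n-1)}c^{-2}$. Schur's test and a $TT^*$ argument prove (13).

**Step 5: conclusion.** Set $W=\gamma^{-1}\min(|u|^{p-1},V_0)$ and $W'=\gamma^{-1}|u|^{p-1}-W$. Take $\delta$ small enough that the powers gained above absorb $N^\delta(\log N)^C$.

Property 1 follows from Step 1 and $L\gtrsim N^\varepsilon\lambda$. Property 2 follows from (12). For property 3, let $b(t)=(\log N)^C\sum_{g,c}c^21_B(t)$, with $C$ as in (9). Partition $\mathbb R$ into intervals with $\int_Ib\le\gamma$. Bound the contribution of the sets $B$ by unitarity, and the rest by (12) and (13). ∎

## 4. Linear estimates

Define an equivalent norm on $S$ by
$$\|z\|_Y^2=\|z\|_S^2+\iint W|z|^2\approx\|z\|_S^2+\gamma^{-1}\iint|u|^{p-1}|z|^2.$$
Its dual norm satisfies
$$\|f\|_{Y'}\approx\inf\big\{\|f_1\|_{S'}+\|f_2\|_{L^2_{t,x}}:\ f=f_1+W^{1/2}f_2\big\}.$$
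The squares of both norms are additive over disjoint time intervals.

Hölder's inequality and $\eta^{p-1}\le\gamma$ give
$$\big\|(|u|+|w|)^{p-1}z\big\|_{Y'}\lesssim\gamma\|z\|_Y\qquad\text{if }\|w\|_{L^\infty L^q}\lesssim\eta.\tag{14}$$
By (6), $\|\delta_hu\|_{L^\infty L^q}\lesssim\langle L^2h\rangle\eta$. As $p<5$, it follows that
$$\|z(\cdot+h)\|_Y\lesssim\langle L^2h\rangle^2\|z\|_Y.\tag{15}$$
The same holds in $Y'$ by duality. Thus time convolution with an $L^1$-normalized Schwartz kernel of scale at most $L^{-2}$ is bounded on both spaces.

**Lemma 7.** *Let $z\in C_tL^2$ solve $(i\partial_t+\Delta)z=f$.*

*(a) If $I$ lies in one of the $J$ intervals of Proposition 6, then*
$$\|z\|_{Y(I)}\lesssim\|z\|_{L^\infty L^2}+(\log N)\|f\|_{Y'(I)}.$$

*(b) If $z\in S$ has time frequencies only in $|\omega|\ge16L^2$, then*
$$\|z\|_Y\lesssim\|z(0)\|_2+(\log N)\|f\|_{Y'},\qquad \|z\|_{L^\infty L^2}\le\|z(0)\|_2+C\|f\|_{Y'}.$$

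*Proof.* First consider $P_{>L}z$. The map $Uf=e^{it\Delta}1_{|\nabla|\ge L}f$ is bounded from $L^2$ to $Y$, so $U^*:Y'\to L^2$ is bounded. This gives the free evolution estimate and the $L^\infty L^2$ estimate.

For the Duhamel term we use the Rademacher–Menshov decomposition. Split $\mathbb R$ into $2^k$ intervals with $\int\|W(t)\|_\infty\,dt\le1$ on each, where $k\lesssim\log N$. On each interval the Duhamel operator maps $Y'$ to $Y$, by the Strichartz estimate.

The rest of $\{t'<t\}$ consists of $k$ generations of rectangles $I\times I'$. Within a generation, the intervals $I$ are disjoint, as are the intervals $I'$. Each rectangle contributes the bounded operator $1_IUP_{>L}U^*1_{I'}$. Each generation therefore has norm $O(1)$, and the total is $O(\log N)$.

The same argument without projections, using property 3, proves (a).

It remains to treat $P_{\le L}z$ in (b). Bernstein's inequality and $W\le L^2$ give
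$$\|P_{\le L}f\|_{L^2_{t,x}}\lesssim L\|f\|_{Y'},\qquad \|P_{\le L}z\|_Y\lesssim L\|P_{\le L}z\|_{L^2_{t,x}}.$$
On the Fourier support of $P_{\le L}z$, we have $|\omega+|\xi|^2|\gtrsim|\omega|\ge16L^2$. Dividing by this symbol gains $L^{-2}$ in $L^2_{t,x}$. By Cauchy–Schwarz in $\omega$, it gains $L^{-1}$ from $L^2_{t,x}$ to $L^\infty L^2$. ∎

Apply (a) to $u$ and to $\delta_hu$, first on bounded subintervals. By (14), the forcing terms can be absorbed. Summing squares gives
$$\|u\|_Y\lesssim J^{1/2},\qquad \|\delta_hu\|_Y\lesssim X:=J^{1/2}\Lambda/L\quad\text{for }|h|\le L^{-2}.\tag{16}$$

## 5. High time frequencies

Fix an integer $m>p+1$ with $(4m-4)\big(\frac1{1-s}-\alpha\big)>\beta$. Let $\iota=0$ if $p=3$, and $\iota=1$ otherwise.

**Lemma 8.** *Given finitely many $r_\mu\in[0,1]$ and $d_\mu\ge0$, put $D=\sum d_\mu$ and $b_j=\sum r_\mu^jd_\mu$. If $g\in C^m([0,m];\mathbb C)$ satisfies $|g^{(j)}|\le b_j$ for $1\le j\le m$, then*
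$$|\delta_1^mF(g)(0)|\lesssim(|g(0)|+D)^{p-1}b_m+\iota\,b_1^p.$$

*Proof.* If $\iota=1$ and $\min|g|\le b_1$, then $|F(g)|\lesssim b_1^p$ on $[0,m]$, and we are done.

Otherwise $F$ is smooth along $g$. The chain rule bounds $|\partial^mF(g)|$ by a sum of terms
$$|g|^{p-l}b_{j_1}\cdots b_{j_l},\qquad j_i\ge1,\quad j_1+\dots+j_l=m.$$
Hölder's inequality gives $b_j\le b_m^{j/m}D^{1-j/m}$. The terms with $l\le p$ are therefore $O((|g(0)|+D)^{p-1}b_m)$. The terms with $l>p$ are absent if $p=3$. Otherwise they are at most $b_1^p$, since $b_j\le b_1\le|g|$. ∎

Choose a real even Schwartz function $\varphi$ on $\mathbb R$ whose Fourier transform is compactly supported and equals $1$ on $[-m,m]$. Define the time projection $\Pi_\nu$ by
$$1-\Pi_\nu=(-1)^m\int\varphi(h)\,\delta^m_{h/\nu^2}\,dh.\tag{17}$$
Expanding the difference shows that its symbol is $\psi(\omega/\nu^2)$, where $\psi$ is smooth, real, even, compactly supported, and equal to $1$ on $[-1,1]$.

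Both $(1-\Pi_\nu)u$ and $\nu^{-2}\partial_t\Pi_\nu u$ have the form $w=\int\kappa(h)\,\delta_{h/\nu^2}u\,dh$, with $\kappa$ Schwartz. For $L\le\nu\le N$, Lemmas 4 and 5, together with (15) and (16), show that every such $w$ obeys
$$\|w\|_{L^\infty L^q}\lesssim\Lambda\nu^{s_c-1},\qquad \|w\|_Y\lesssim X,\qquad \|w(0)\|_2\lesssim_R\nu^{-s}.\tag{18}$$

From now on $\mu,\nu\in[L,N]$ are dyadic. Put $u_L=\Pi_Lu$ and $u_\mu=(\Pi_\mu-\Pi_{\mu/2})u$ for $\mu>L$. Define
$$x_\nu=\|(1-\Pi_\nu)u\|_Y,\qquad d_\mu=\big(\mu^2\langle\mu^2t\rangle^{-4}\big)*_t|\mu^{-2}\partial_tu_\mu|,\qquad D=\sum_\mu d_\mu.$$
By (18) and (15),
$$\|D\|_{L^\infty L^q}\lesssim\eta,\qquad \|d_L\|_Y\lesssim X,\qquad \|d_\mu\|_Y\lesssim x_\mu+x_{\mu/2}\quad(\mu>L).$$
Also put
$$b_{j,\nu}=\sum_{\mu\le\nu}(\mu/\nu)^{2j}d_\mu,\qquad \Phi_\nu=(|\Pi_\nu u|+D)^{p-1}b_{m,\nu}+\iota\,b_{1,\nu}^p.$$

The function $\partial_tu_\mu$ has time frequencies $O(\mu^2)$. Convolving it with a reproducing kernel gives, for $1\le j\le m$,
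$$|\partial_t^ju_\mu(t',x)|\lesssim\mu^{2j}\langle\mu^2(t'-t)\rangle^4d_\mu(t,x).\tag{19}$$

Let $H=\nu^2|h|$. Apply Lemma 8 to $g(t')=\Pi_\nu u(t+ht',x)$, with $r_\mu=(\mu/\nu)^2\min(1,H)$ and with $C\langle H\rangle^{m+4}d_\mu(t,x)$ in place of $d_\mu$, for $\mu\le\nu$. This gives
$$|\delta_h^mF(\Pi_\nu u)|\lesssim H^p\langle H\rangle^C\Phi_\nu.$$
By (17),
$$|(1-\Pi_{\nu'})F(\Pi_\nu u)|\lesssim(\nu/\nu')^{2p}\,\Phi_\nu\qquad\text{for every }\nu'\gtrsim\nu.\tag{20}$$

Hölder's inequality gives $b_{1,\nu}^p\le D^{p-1}b_{p,\nu}$. With $\varpi=\iota\eta^{p-1}/\gamma\le1$, it follows that
$$\|\Phi_\nu\|_{Y'}\lesssim\gamma\sum_{\mu\le\nu}\big[(\mu/\nu)^{2m}+\varpi(\mu/\nu)^{2p}\big]\|d_\mu\|_Y.\tag{21}$$
Splitting $F(u)=[F(u)-F(\Pi_\nu u)]+F(\Pi_\nu u)$, and using (14) and (20), we get
$$\|(1-\Pi_\nu)F(u)\|_{Y'}\lesssim\gamma x_\nu+\|\Phi_\nu\|_{Y'}.$$
Lemma 7(b) now gives
$$x_\nu\lesssim\nu^{-s}+(\log N)\big(\gamma x_\nu+\|\Phi_\nu\|_{Y'}\big)\qquad(\nu\ge4L).\tag{22}$$

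To solve this recursion, set
$$y_\nu=\nu^{-s}+X\big[(L/\nu)^{2m-1}+\varpi(L/\nu)^{2p-\varepsilon}\big],\qquad M=\max_\nu x_\nu/y_\nu.$$
Summing geometric series in (21) gives $\|\Phi_\nu\|_{Y'}\lesssim\gamma(1+M)y_\nu$. Use (22) for $\nu\ge4L$ and $x_\nu\lesssim X$ otherwise. Then
$$M\lesssim1+\gamma(\log N)(1+M),$$
so $M\lesssim1$.

Since $N^{-s}=\Lambda/N$,
$$N^sy_N=1+J^{1/2}\big[(L/N)^{2m-2}+\varpi(L/N)^{2p-1-\varepsilon}\big].$$
Up to factors $N^{C\varepsilon}$, the squares of the last two terms are at most
$$\Lambda^{\beta-(4m-4)(\frac1{1-s}-\alpha)}\qquad\text{and}\qquad \iota\,\Lambda^{\beta-2(p-1)(1-2s_c)_+-(4p-2)(\frac1{1-s}-\alpha)}.$$
The first exponent is negative by the choice of $m$. When $\iota=1$, the second is negative because $s>s_*$. For small $\varepsilon$, therefore, $y_N\lesssim N^{-s}$. We have proved that, for $\nu\approx N$,
$$x_\nu\lesssim N^{-s},\qquad \|\Phi_N\|_{Y'}+\|(1-\Pi_N)F(u)\|_{Y'}\lesssim\gamma N^{-s}.\tag{23}$$

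## 6. The energy increment and the proof of Theorem 1

Put $v=\Pi_Nu$, $z=u-v$ and $f=(1-\Pi_N)F(u)$. Lemma 7(b), (18) and (23) give
$$\|z\|_{L^\infty L^2}\le(C_R+C\gamma)N^{-s},\tag{24}$$
where $C_R$ is independent of $K$.

### The initial energy

The norms $\|u\|_{L^\infty(L^2\cap L^q)}$ and $\|F(u)\|_{S'}$ are at most $N^C$, by (6) and (16). In the time convolutions below, times outside $I_0$ therefore contribute less than any negative power of $N$.

Lemma 5 gives $\|v(0)\|_q\lesssim_R1$ and $\|\nabla P_{\le N}v(0)\|_2\lesssim_RN^{1-s}$. Since $\Delta v=\Pi_NF(u)-iv_t$,
$$\|\nabla P_{>N}v(0)\|_2\lesssim\|P_{>N}\Pi_NF(u)(0)\|_{2n/(n+2)}+N^{-1}\|v_t(0)\|_2\lesssim_RN^{1-s}.$$
Here we used Cauchy–Schwarz in time and Lemma 5 for the first term, and (18) for the second. By (2),
$$E(v(0))\le C_RN^{2-2s}.\tag{25}$$

### The increment

We have $v\in C_t^\infty H^1$ and $iv_t+\Delta v=F(v)+\mathcal R$, where $\mathcal R=F(u)-F(v)-f$. Hence
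$$\frac d{dt}E(v)=-\langle\mathcal R,v_t\rangle,\qquad \|\mathcal R\|_{Y'}\lesssim\gamma N^{-s}.$$

Let $T>0$; negative times are treated in the same way. Choose dyadic $N'\approx N$ so that the symbol of $\Pi'=\Pi_{N'}$ is supported in $|\omega|\le N^2/4$. Put $\chi=\Pi'1_{[0,T]}$. Then
$$|1_{[0,T]}-\chi|\lesssim\langle N^2t\rangle^{-2}+\langle N^2(t-T)\rangle^{-2}.$$

On any interval $I$ of length $N^{-2}$, property 1 of Proposition 6 and (3) give $\|\delta_hu\|_{Y(I)}\lesssim\|\delta_hu\|_{L^\infty L^2}$ for every $h$. Averaging in $h$ and using (6) gives $\|v_t\|_{Y(I)}\lesssim N^{2-s}$. Thus replacing $1_{[0,T]}$ by $\chi$ in the energy increment costs $O(\gamma N^{2-2s})$.

Write $\mathcal R=-f+F'(v)z+\mathcal R_2$, where $F'$ is the real differential. We estimate the three terms.

*The term $f$.* It has time frequencies $|\omega|\ge N^2$, whereas $\chi\Pi'v_t$ has frequencies $|\omega|\le N^2/2$. Therefore
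$$\Big|\int\chi\langle f,v_t\rangle\,dt\Big|=\Big|\int\chi\langle f,\partial_t\Pi_N(1-\Pi')u\rangle\,dt\Big|\lesssim\|f\|_{Y'}N^2x_{N'}\lesssim\gamma N^{2-2s}.$$

*The linear term.* Since $F'$ is a Hessian, it is symmetric, and $\langle F'(v)z,v_t\rangle=\langle z,\partial_tF(v)\rangle$. The same frequency argument lets us replace $F(v)$ by $(1-\Pi')F(v)$. Decompose dyadically in time frequency and use (20) and (15). Since $p>1$,
$$\|\partial_t(1-\Pi')F(v)\|_{Y'}\lesssim\sum_{\nu'\ge N'}\nu'^2(N/\nu')^{2p}\|\Phi_N\|_{Y'}\lesssim\gamma N^{2-s}.$$
As $\|z\|_Y\lesssim N^{-s}$, this term contributes $O(\gamma N^{2-2s})$.

*The Taylor remainder.* By (19), $|v_t|\lesssim N^2b_{1,N}\le N^2D$. If $p\ge2$, then $|\mathcal R_2|\lesssim(|v|+|z|)^{p-2}|z|^2$. If $p<2$, then $|\mathcal R_2|\lesssim|z|^p$, and Young's inequality gives $|z|^{p-1}b_{1,N}\le|z|^p+\Phi_N$. In both cases,
$$|\mathcal R_2||v_t|\lesssim N^2|z|\big[(|u|+|z|+D)^{p-1}|z|+\Phi_N\big].$$
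By (14) and (23), the integral is $O(\gamma N^{2-2s})$.

We conclude that $E(v(T))\le E(v(0))+C\gamma N^{2-2s}$. With (24) and (25), this gives
$$\mathcal K_N(u(T))\le E(v(T))+N^2\|z(T)\|_2^2\le\big(C_R'+C(R,K)N^{-\delta}\big)N^{2-2s}.$$
Choose $K=C_R'+1$, and then $N_*$ large. This proves Proposition 3. ∎

### Proof of Theorem 1

By induction, (5) holds for all dyadic $\nu\ge N_*$. Proposition 6 with $N=N_*$ splits $|u|^{p-1}$ into a function bounded by $C(R)$ in $L^1L^\infty$ and a function small in $L^\infty L^{n/2}$. By (3), any two energy solutions with data of $H^s$ norm at most $R$ satisfy
$$\|u-\tilde u\|_{L^\infty L^2\cap S}\lesssim_R\|u_0-\tilde u_0\|_2.\tag{26}$$
Taking $\tilde u=0$ and $\tilde u=u^y$, and using (8), gives the bounds in the theorem. Hölder's inequality then bounds $\|F(u)-F(\tilde u)\|_{S'}$ by the right side of (26).

For $u_0\in H^s$, the solutions with data $P_{\le\mu}u_0$ therefore converge to a global solution, and these estimates persist. Since $F(u)\in S'$, the function $e^{-it\Delta}u(t)$ is continuous in $L^2$ and has $L^2$ limits at $\pm\infty$.

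We also have $\sup_t\|u^y(t)-u(t)\|_2\lesssim_R\|u_0^y-u_0\|_2$. The contribution of small $|y|$ to (8) is thus uniformly small for $t\in\mathbb R$ and $u_0$ in a compact subset of $H^s$. This upgrades continuity in time, scattering and continuous dependence from $L^2$ to $H^s$. Uniqueness follows from (3) on compact intervals, as in Lemma 5. ∎

## 7. Proof of Theorem 2

This section is independent of Sections 2–6, and we reuse some letters. Put
$$H(v)=\tfrac12\|v\|_{H^1}^2-\tfrac1{p+1}\|v\|_{p+1}^{p+1}.$$
This functional is conserved by focusing energy solutions, and $H'=0$ on $\Sigma$. We use the following known facts.

- **Coercivity** [12]. If $\|v\|_2=\|Q\|_2$ and $\operatorname{dist}_{H^1}(v,\Sigma)$ is small, then $H(v)-H(Q)\gtrsim\operatorname{dist}_{H^1}(v,\Sigma)^2$.
- **$L^2$ theory** [11]. Solutions with $L^2$ data are global, and $H^1$ regularity persists. On $[-1,1]$, the flow is Lipschitz from bounded subsets of $L^2$ to $Z=L^\infty L^2\cap L^{p+1}_{t,x}$. The Duhamel operator maps $L^1L^2+L^{(p+1)/p}_{t,x}$ to $Z$.
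- **Local smoothing** [13]. Since $Q$ decays exponentially, $\int_{-1}^1\int Q^{p-1}|e^{it\Delta}f|^2\lesssim\|f\|^2_{H^{-1/2}}$.

### The regularized Lyapunov functional

Let $d(f)=\operatorname{dist}_{L^2}(f,\Sigma)$. When $d(f)$ is small, choose an $L^2$-closest point $Q_f\in\Sigma$ and put $r_f=f-Q_f$.

The $L^2$ and $H^1$ metrics on $\Sigma$ are equivalent, since both are comparable to $\min(1,|x_0-x_0'|+|e^{i\theta}-e^{i\theta'}|)$. Consequently
$$\|r_f\|_{H^s}\approx\operatorname{dist}_{H^s}(f,\Sigma)\qquad(0\le s\le1).$$

Put $M(v)=\|v\|_2^2-\|Q\|_2^2$, and define
$$\mathcal L(v)=H(v)-H(Q)+AM(v)^2,\qquad \mathcal O=\{v\in H^1:d(v)<d_0\}.$$
For $A$ large and $d_0$ small, we claim that on $\mathcal O$,
$$\mathcal L(v)\approx\|r_v\|^2_{H^1},\qquad \|\mathcal L'(v)\|_{H^{-1}}\lesssim\|r_v\|_{H^1}+\|r_v\|_{p+1}^p.\tag{27}$$

Write $r=r_v$. The derivative bound follows from $|F(Q_v+r)-F(Q_v)|\lesssim|r|+|r|^p$. Since $p<1+4/n$, Taylor's formula and the Gagliardo–Nirenberg inequality give
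$$\big|H(v)-H(Q)-\tfrac12\|r\|^2_{H^1}\big|\lesssim\|r\|_2^2+\|r\|_2^{p-1}\|r\|_{H^1}^2.$$
This proves the upper bound for $\mathcal L$. It also proves the lower bound when $\|r\|_{H^1}\ge Cd_0$.

Otherwise, apply coercivity to $\tilde v=v\|Q\|_2/\|v\|_2$. We have $\|v-\tilde v\|_{H^1}\lesssim|M(v)|$ and $|H(v)-H(\tilde v)|\lesssim\|r\|_{H^1}|M(v)|$. The penalty $AM(v)^2$ absorbs these errors, and (27) follows.

For $\nu\ge1$ and $d(f)\ll d_0$, define
$$\mathcal K_\nu(f)=\inf_{v\in\mathcal O}\big\{\mathcal L(v)+\nu^2\|f-v\|_2^2\big\}\le\nu^2d(f)^2.$$
Then
$$\mathcal K_\nu(f)\approx\int\min(\langle\xi\rangle,\nu)^2\,|\hat r_f(\xi)|^2\,d\xi.\tag{28}$$
For the upper bound, take $v=Q_f+P_{\le\nu}r_f$. For the lower bound, write $r_f=r_v+(Q_v-Q_f)+(f-v)$. Then use (27) and $\|Q_v-Q_f\|_{H^1}\lesssim\|f-Q_v\|_2$.

### One time step

**Lemma 9.** *If $d=d(u(0))$ is sufficiently small, then for all $\nu\ge1$ and $|t|\le1$,*
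$$\mathcal K_\nu(u(t))\le\big(1+C\nu^{-1}+Cd^{p-1}\big)\mathcal K_\nu(u(0)).$$

*Proof.* Let $k=\mathcal K_\nu(u(0))$. If $k=0$, then $u$ stays on $\Sigma$, so assume $k>0$. Let $v_0$ run through a minimizing sequence, and put $w_0=u(0)-v_0$ and $r=r_{v_0}$. Eventually,
$$\|w_0\|_2\lesssim k^{1/2}/\nu\le d,\qquad \|r\|_2\lesssim d,\qquad \|r\|_{H^1}\lesssim k^{1/2}\le\nu d.$$

The sequence stays away from $\partial\mathcal O$, and $\mathcal L'$ is Lipschitz on bounded subsets of $H^1$. Hence $\mathcal L'(v_0)-2\nu^2w_0\to0$ in $H^{-1}$. Otherwise a small descent step would go below the infimum.

With $\kappa=\min(2,p)$, the Gagliardo–Nirenberg inequality gives
$$\|r\|_{p+1}^p\lesssim\|r\|_2^{p-\kappa}\|r\|_{H^1}^\kappa\lesssim\nu d^{p-1}k^{1/2}.$$
By (27), eventually
$$\nu^2\|w_0\|^2_{H^{-1/2}}\le\nu^2\|w_0\|_2\|w_0\|_{H^{-1}}\lesssim(\nu^{-1}+d^{p-1})k.\tag{29}$$

Let $v$ be the solution with data $v_0$, and put $w=u-v$. Both $u$ and $v$ are within $O(d)$ in $Z$ of the soliton $e^{it}Q_{u(0)}$. In particular $v(t)\in\mathcal O$. After a translation, we may assume $|Q_{u(0)}|=Q$. Then
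$$|(i\partial_t+\Delta)w|\lesssim(Q^{p-1}+\rho^{p-1})|w|,\qquad \|\rho\|_{L^{p+1}_{t,x}}\lesssim d,\qquad \|w\|_Z\lesssim\|w_0\|_2.$$

Duhamel's formula, local smoothing and Gronwall's inequality give
$$\|w-e^{it\Delta}w_0\|_{L^\infty L^2}\lesssim\|w_0\|_{H^{-1/2}}+d^{p-1}\|w_0\|_2.$$
The $L^2$ identity for $w$, and local smoothing again, now yield
$$\|w(t)\|_2^2-\|w_0\|_2^2\lesssim\iint(Q^{p-1}+\rho^{p-1})|w|^2\lesssim\|w_0\|^2_{H^{-1/2}}+d^{p-1}\|w_0\|_2^2.$$
Since $\mathcal L(v(t))=\mathcal L(v_0)$, the lemma follows from (29) on passing to the limit along the sequence. ∎

### Iteration

Let $T=1+|t|$. The hypothesis of Theorem 2 reads $T(T^{1-s}\sigma)^{p-1}\le c$. Go from time $0$ to time $t$ in at most $T$ steps of length at most $1$.

Suppose that $d(u)\le C_1T^{1-s}\sigma$ at all previous steps. If $c$ is small depending on $C_1$, then $d(u)$ is small and $d(u)^{p-1}\le1/T$ at those steps. At the next time $t'$, Lemma 9 gives
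$$\mathcal K_\nu(u(t'))\le e^{2C}\mathcal K_\nu(u_0)\qquad\text{for all }\nu\ge T.\tag{30}$$
Taking $\nu=T$ in (28) gives $d(u(t'))\lesssim T^{1-s}\sigma$, with a constant independent of $C_1$. This closes the induction if $C_1$ is large, and proves the theorem for $s=0$.

For $0<s<1$, we have
$$\langle\xi\rangle^{2s}\lesssim\min(\langle\xi\rangle,T)^2+\int_T^\infty\nu^{2s-3}\min(\langle\xi\rangle,\nu)^2\,d\nu\lesssim T^{2-2s}\langle\xi\rangle^{2s}.$$
Together with (28) and (30), this gives $\|r_{u(t)}\|_{H^s}\lesssim T^{1-s}\|r_{u_0}\|_{H^s}$, which proves Theorem 2. ∎
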